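# Helicity is bounded by trunkenness and energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every volume-preserving vector field on $\mathbb S^3$ satisfies $|\mathrm{Hel}|\le C\,\mathrm{Tks}^{1/2}\,\mathrm E_{3/2}$, where $\mathrm{Tks}$ is the trunkenness of Dehornoy and Rechtman and $\mathrm E_{3/2}$ is the conformally invariant energy. The exponents are optimal. We then determine all the pairs (helicity, trunkenness) of ergodic vector fields.

---

The vorticity of an ideal fluid and the magnetic field of an ideal plasma evolve by volume-preserving diffeomorphisms. Invariants of vector fields under such maps are therefore conserved quantities. We study how two of them constrain each other and the energy.

All vector fields here are smooth and preserve the standard volume form $\mu$ of $\mathbb S^3$, of total mass $1$. For such a field $X$ we write
$$\omega=\iota_X\mu,\qquad \mathrm{Flux}(S)=\int_S|\omega|,\qquad \mathrm E_p(X)=\int|X|^p\,d\mu .$$
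The letter $C$ denotes universal constants.

The classical invariant is the *helicity* $\mathrm{Hel}(X)=\int\alpha\wedge\omega$, where $d\alpha=\omega$. Arnold [A] interpreted it as an average linking number and showed that it bounds $\mathrm E_2$ from below. Freedman and He [FH] obtained the scale-invariant form
$$|\mathrm{Hel}(X)|\le C\,\mathrm E_{3/2}(X)^{4/3}.\tag{1}$$
Many knot invariants, evaluated on long orbits of an ergodic field, only give functions of the helicity [GG, Ba, BM]. Dehornoy and Rechtman [DR] started instead from Ozawa's trunk [O].

**Definition** ([DR]). A *height function* on $\mathbb S^3$ is the composition of the standard one with a diffeomorphism. The *trunkenness* of $X$ is
$$\mathrm{Tks}(X)=\inf_{h\text{ height function}}\ \max_t\ \mathrm{Flux}(h^{-1}(t)).$$

The independence theorem of [DR] says that the trunkenness is not a function of the helicity, even among ergodic fields. It leaves open whether the two invariants are related at all. Our first result is that they are.

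**Theorem 1.** *Every volume-preserving vector field $X$ on $\mathbb S^3$ satisfies*
$$|\mathrm{Hel}(X)|\le C\ \mathrm{Tks}(X)^{1/2}\ \|X\|_{L^{3/2}}^{3/2}.$$
*In particular, $\mathrm{Tks}(X)=0$ implies $\mathrm{Hel}(X)=0$. The right-hand side cannot be replaced by $C\,\mathrm{Tks}(X)^a\|X\|_{L^{3/2}}^{2-a}$ with $a>1/2$, and $L^{3/2}$ cannot be replaced by $L^p$ with $p<3/2$.*

Dehornoy and Rechtman asked about energy bounds coming from the trunkenness. Theorem 1 gives one that uses both invariants: $\mathrm E_{3/2}\ge |\mathrm{Hel}|/(C\sqrt{\mathrm{Tks}})$. It can exceed the bound (1) by an arbitrarily large factor. For fields conjugate to the Seifert flow with frequencies $0<a\le b$, it has order $b\sqrt a$, whereas (1) gives $(ab)^{3/4}$.

Our second result is the complete form of the independence theorem.

**Theorem 2.** *The set of pairs $(\mathrm{Hel}(X),\mathrm{Tks}(X))$, for $X$ an ergodic volume-preserving vector field on $\mathbb S^3$, is exactly*
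$$\{(0,0)\}\ \cup\ \big(\mathbb R\times(0,\infty)\big).$$
*Non-ergodic fields give no other pair.*

We do not determine the best constant in Theorem 1, and the fields constructed for Theorem 2 have zeros. We do not use the continuity of the trunkenness stated in [DR]: Remark 4.3 shows that it fails.

To prove Theorem 1, we approximate $X$ by a knot $K$ and study the invariant $\Upsilon_K$ of Ozsváth, Stipsicz and Szabó. A bound on the trunk forces this function to be linear near $0$. Cutting $K$ along a triangulation adapted to the energy shows that $\Upsilon_K$ fails to be linear by a multiple of the helicity, up to an error controlled by the energy. The idea that concordance invariants of long orbits detect helicity comes from [GG, Ba].

Section 1 relates the trunk to $\Upsilon$, and Section 2 approximates vector fields by knots. Theorem 1 is proved in Section 3 and Theorem 2 in Section 4.

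## 1. Trunk of knots and the Upsilon invariant

The *trunk* $\mathrm{Tk}(L)$ of a link is the minimum, over height functions that are Morse on $L$, of the largest number of points of $L$ on a level. All links and band moves are oriented. We use the following three facts.

**(F1)** ([OSS]; see [Z2] for this formulation.) A knot $K$ has a finitely generated free bigraded complex over $\mathbb F_2[U,V]$. For rational $t\in(0,2)$, substitute $U=v^{2-t}$ and $V=v^t$, and use the grading $\mathrm{gr}_t=(1-\frac t2)\mathrm{gr}_w+\frac t2\mathrm{gr}_z$. Then $\Upsilon_K(t)$ is the top degree of a homogeneous non-torsion homology class. The function $\Upsilon_K$ extends continuously to $[0,2]$, vanishes at $0$ and $2$, and is additive under connected sum. If $K$ and $K'$ cobound a connected surface of genus $g$ in $\mathbb S^3\times[0,1]$, then $|\Upsilon_K(t)-\Upsilon_{K'}(t)|\le tg$.

**(F2)** ([Z1], [JMZ, Section 3].) Setting $U=0$ gives a complex whose homology $HFK^-(K)$ has rank one over $\mathbb F_2[V]$. It is free for the unknot. Let $\mathrm{Ord}(K)$ be the least $l$ such that $V^l$ kills its torsion. Then $\mathrm{Ord}(K\#\overline K)=\mathrm{Ord}(K)$. Cobordisms divided into a $w$-region and a $z$-region act functorially on $HFK^-$. Adding a tube with both feet in the $z$-region multiplies the induced map by $V$.

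**(F3)** (Chen [Ch].) For the $(r,q)$-cable of $K$, with $r>0$, and for $0\le t\le2$,
$$\Big|\Upsilon_{K_{r,q}}(t/r)-\Upsilon_K(t)+\frac{(r-1)qt}{2r}\Big|\le\frac{(r-1)t}{2r}.$$

The next proof adapts the doubling argument by which Juhász, Miller and Zemke [JMZ] bound $\mathrm{Ord}$ by the bridge index. As in the stabilization distance of [JZ], only the tubes present at the same time are counted. Linearity of $\Upsilon$ near $0$ was related to the braid index in [FK].

**Proposition 1.1.** *The function $\Upsilon_K$ is linear on $[0,4/\mathrm{Tk}(K)]$.*

*Proof.* Let $p=\mathrm{Tk}(K)$. We first show that $\mathrm{Ord}(K)\le p/2-1$.

Place $K$ in $\mathbb R^3$ so that the coordinate $z$ realizes the trunk and has distinct critical values on $K$. For a regular value $t$, let
$$D_t=\{(x,y,u):(x,y,t+u^2)\in K\}$$
be the double of the part of $K$ above level $t$. For $t_0$ just above the lowest point, $D_{t_0}=K\#\overline K$. For $t_1>t_0$ just below the highest point, $D_{t_1}$ is the unknot.

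Running through these links from $t_0$ to $t$ and back gives a cobordism from $D_{t_0}$ to itself:
$$S_t=\{(x,y,u,\tau):(x,y,t+u^2-\tau^2)\in K,\ \tau^2\le t-t_0\}.$$
It projects onto the arc $K\cap\{z\ge t_0\}$. The fibres are pairs of hyperbola branches, which meet over the points where $z=t$. Hence $S_t$ is connected. As $w$-region we take a thin strip around the branch $u>0$ over the highest point of $K$. Let $F_t$ be the induced map.

For $t$ close to $t_0$, the map $F_t$ is the identity. The map $F_{t_1}$ factors through the homology of the unknot, so it kills torsion.

The surface $S_t$ is a level of the Morse function $z-u^2+\tau^2$ on $K\times\mathbb R^2$. Near each critical point, $(x,y,u,\tau)$ embeds this 3-manifold in $\mathbb R^4$. So a tube is added in the $z$-region when $t$ passes a minimum of $K$, and one is removed when $t$ passes a maximum. The net number of tubes added is
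$$g_t=\tfrac12\#(K\cap\{z=t\})-1\le p/2-1 .$$
By (F2), the map $V^{p/2-1-g_t}F_t$ does not depend on $t$. Thus $V^{p/2-1}\,\mathrm{id}=V^{p/2-1}F_{t_1}$, which proves the claim.

Now choose a homogeneous basis $x_0,y_i,z_i$ of the complex of $K$ such that, modulo $U$,
$$\partial x_0=\partial z_i=0,\qquad \partial y_i=V^{l_i}z_i,\qquad 0\le l_i\le p/2-1.$$
Let $0<t<4/p$ be rational, so that $tl_i<2-t$. After the substitution of (F1), $\partial y_i=v^{tl_i}z_i'$, where $z_i'\equiv z_i$ modulo positive powers of $v$. So $x_0,y_i,z'_i$ is again a homogeneous basis.

The $y_i$ and $z_i'$ span a subcomplex. The quotient has rank one, hence zero differential. Therefore the cycle $\partial x_0$ is a combination of the $z'_i$. Its coefficients are divisible by $v^{2-t}$, so it is the boundary of a combination of the $y_i$. Subtracting that combination from $x_0$ gives a generator of the free part of the homology. Hence $\Upsilon_K(t)=\mathrm{gr}_t(x_0)$, which is affine in $t$. We conclude by continuity and $\Upsilon_K(0)=0$. ∎

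Let $|L|$ be the number of components of a link $L$. A *fusion* $\widehat L$ is a knot obtained from $L$ by $|L|-1$ band moves. For the empty link we take the unknot. For a framed link $\Lambda$, let $\Lambda^{(r)}$ consist of $r$ parallel copies of $\Lambda$, and let $w(\Lambda)$ be the total linking number of $\Lambda$ with one parallel copy.

**Lemma 1.2.**

1. *Every nonempty link $L$ has a fusion of trunk at most $\mathrm{Tk}(L)$.*
2. *If $b$ band moves turn $L$ into $L'$, then any fusions satisfy $|\Upsilon_{\widehat L}(t)-\Upsilon_{\widehat{L'}}(t)|\le t(b+|L|)$.*
3. *For $0\le t\le 2$ and any fusions,*
$$\Upsilon_{\widehat{\Lambda^{(r)}}}(t/r)=\Upsilon_{\widehat\Lambda}(t)-\tfrac12(r-1)\,w(\Lambda)\,t+O(|\Lambda|).$$

*Proof.* (1) If two components meet the same regular level, join an ascending point of one to a descending point of the other by a band in that level. This replaces two strands by a cap and a cup, and adds no intersection with any level. Repeat until the components occupy disjoint intervals of heights. Then join consecutive components by vertical bands.

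(2) The two fusions differ by at most $2(b+|L|)$ band moves. Apply (F1).

(3) Fuse $\Lambda$, and perform parallel band moves on its copies. The copies trace disjoint surfaces, so $w(\Lambda)$ is unchanged. With $r-1$ more bands we obtain the $(r,rw(\Lambda)+1)$-cable of $\widehat\Lambda$. Apply (F3) and (2). ∎

## 2. Trunkenness and approximation by knots

We write $\mathbb S^3=\mathbb R^3\cup\{\infty\}$. Height functions are stable. So a height function can be approximated by a polynomial on $\mathbb S^3\subset\mathbb R^4$ that has the same levels up to a diffeomorphism close to the identity. We may therefore compute $\mathrm{Tks}$ with functions that are rational on $\mathbb R^3$.

**Lemma 2.1.** *Let $O\subset\mathbb R^3$ be a connected open set invariant under the flow $\phi^t$ of $X$, and let $\epsilon>0$. Fix finitely many nonconstant rational functions $G_i$ without poles, closed convex sets $R_i$ and oriented triangles $F_l$. Fix also a closed 1-form $\beta$ on $O$ with $\beta\wedge\omega$ integrable. Then there are arbitrarily large numbers $n$ and knots $K\subset O$, in general position, such that:*

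1. *$\max_t\#(K\cap R_i\cap G_i^{-1}(t))\le n\big(\sup_t\mathrm{Flux}(R_i\cap G_i^{-1}(t))+\epsilon\big)$ for all $i$;*
2. *$|\int_K\beta-n\int_O\beta\wedge\omega|\le\epsilon n$;*
3. *if $X$ has compact support in $O$, the algebraic intersection numbers satisfy $|K\cdot F_l-n\int_{F_l}\omega|\le\epsilon n$.*

*Proof.* Choose, in this order, a compactly supported smooth $\chi:O\to[0,1]$ close to $1$ in $L^1(\mu)$, a large time $T$, and a small step $\delta$ dividing $T$. In case (3), take $\chi=1$ on the support of $X$.

Put $f=\chi\cdot(\chi\circ\phi^T)$ and $n_0=T/\int f\,d\mu$. Pick $x$ at random with law proportional to $f\mu$. Let $\Gamma$ be the polygonal arc with vertices $\phi^{i\delta}(x)+\delta^2\xi_i$, for $0\le i\le T/\delta$, where the $\xi_i$ are independent and uniform in the unit ball.

For fixed $\xi_i$, the point of $\Gamma$ at time $t$ is a function of $x$ that is $C^1$-close to $\phi^t$, and its velocity is $X+O(\delta)$. The area formula therefore gives, for every piece $S$ of a level of some $G_i$,
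$$\mathbb E\,\#(\Gamma\cap S)\le n_0\big(\mathrm{Flux}(S)+O(\delta)\big).$$
The error is uniform because these levels have bounded area in compact sets.

In the same way, as $\delta\to0$, the expectations of $n_0^{-1}\int_\Gamma\beta$ and $n_0^{-1}\,\Gamma\cdot F_l$ tend to $\int \bar f\beta\wedge\omega$ and $\int_{F_l}\bar f\omega$, where $\bar f=\frac1T\int_0^Tf\circ\phi^{-t}dt$. We have $0\le\bar f\le1$ and $\|1-\bar f\|_{L^1(O)}\le2\|1-\chi\|_{L^1(O)}$. In case (3), $\bar f=1$ on the support of $X$. So the three estimates hold in expectation, level by level.

Take $m$ independent copies of $\Gamma$ and set $n=mn_0$. The law of large numbers applies. It is uniform in the level by the Glivenko–Cantelli theorem, because $t\mapsto\#(\Gamma\cap R_i\cap G_i^{-1}(t))$ is almost surely a sum of boundedly many indicator functions of intervals.

Finally, join the arcs into one knot by generic polygonal paths in $O$, and round the corners. These paths can be kept in a compact set, with length and number of edges bounded in terms of $\chi$ only. They contribute $O(m)=O(n/T)$ to each quantity. ∎

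**Corollary 2.2.** *Let $O$ be an invariant open set diffeomorphic to $\mathbb R^2\times\mathbb S^1$ whose core is a nontrivial knot $J$. Let $\beta$ be a closed 1-form generating $H^1(O;\mathbb Z)$, with $\beta\wedge\omega$ integrable. Then $\mathrm{Tks}(X)\ge\mathrm{Tk}(J)\,|\int_O\beta\wedge\omega|$.*

*Proof.* Kavi, Wu and Li [KWL] proved that a satellite of $J$ with winding number $q$ has trunk at least $q\,\mathrm{Tk}(J)$. Choose $\infty\notin O$, and apply this to the knots of Lemma 2.1 for an almost optimal height function. ∎

We also need a local estimate. The *trunk of a tangle* in a ball is the least $p$ such that the ball can be foliated by spheres, from an interior point up to and including its boundary, each meeting the tangle in at most $p$ points. Closing the tangle by a trivial (boundary-parallel) tangle gives a link of trunk at most $p$.

**Lemma 2.3.** *Let $R$ be a tetrahedron with $\|\omega\|_{L^{3/2}(R)}\le s$, where $s>0$. There is a nonconstant polynomial $G$ with $\mathrm{Flux}(R\cap G^{-1}(t))\le Cs$ for all $t$, such that every knot $K$ in general position satisfies*
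$$\mathrm{Tk}(K\cap R)\le C\Big(1+\#(K\cap\partial R)+\max_t\#(K\cap R\cap G^{-1}(t))\Big).$$

*Proof.* For a direction $\nu$, let $u_\nu$ be the function on $\nu^\perp$ obtained by integrating $1_R|\omega|$ along lines parallel to $\nu$. As in [FH], the Hardy–Littlewood–Sobolev inequality gives
$$\int_{\mathbb S^2}\int_{\nu^\perp}u_\nu^2\le C\iint_{R\times R}\frac{|\omega(x)||\omega(y)|}{|x-y|^2}\le Cs^2 .$$
Choose $\nu$ parallel to no face, with $\int u_\nu^2\le Cs^2$, and call it vertical. On a disc containing the projection of $R$, take a smooth $u>u_\nu$ with $\int u^2\le Cs^2$. Extend the metric $u^2(dx^2+dy^2)$ to a 2-sphere of area at most $Cs^2$.

By Liokumovich [L], every Riemannian 2-sphere has a Morse function whose levels have length at most $52\sqrt{\text{area}}$. Let $G(x,y)$ be a polynomial that is $C^2$-close to such a function on the disc. The flux through $R\cap G^{-1}(t)$ is at most the length of the corresponding level curve, hence at most $Cs$.

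Let $R'\subset R$ be a thin layer over the lower boundary of $R$. It meets $K$ in a trivial tangle with at most $\#(K\cap\partial R)$ arcs. Sweep out $R'$ first. Then continue with the sets $R'\cup(R\cap\{G+\epsilon z\le t\})$, for $\epsilon>0$ small. These are regions between two graphs, hence balls, and they increase continuously to $R$. Their boundaries lie in $\partial R\cup\partial R'\cup\{G+\epsilon z=t\}$. A small perturbation makes the boundaries smooth and disjoint, and gives the bound. ∎

## 3. Dependence of helicity on trunkenness and energy

Suppose that $h$ is a height function with $\max_t\mathrm{Flux}(h^{-1}(t))<s$. We have to prove that $|\mathrm{Hel}(X)|\le C\sqrt s\,\mathrm E_{3/2}(X)$.

Take a local primitive of $\omega$ vanishing at $\infty$, cut it off in a small ball, and subtract its differential from $\omega$. This modification is uniformly bounded, so it changes helicity, energy and the fluxes through the levels of $h$ arbitrarily little. Hence we may assume that $\omega$ has compact support in $\mathbb R^3$. We may also assume that $h$ is rational.

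We use the Euclidean metric and put $E=\int|\omega|^{3/2}dx$. By conformal invariance this is a fixed multiple of $\mathrm E_{3/2}(X)$. If $E\le 2s^{3/2}$, the result follows from (1). So we assume $E>2s^{3/2}$.

We want a triangulation with $O(E/s^{3/2})$ tetrahedra, each carrying energy at most $s^{3/2}$. Since the energy may concentrate, we achieve this count only outside some long spherical shells, which we call necks. The construction follows standard ideas of mesh generation [BEG].

**Lemma 3.1.** *There are a 1-Lipschitz function $\rho$ with positive infimum and finitely many necks $Z$, each given by shells*
$$A^i_Z=\{100^i d_Z\le|x-z_Z|\le100^{-i}D_Z\},\qquad 1\le i\le4,\quad 0<d_Z<D_Z\le\infty,$$
*with the following properties.*

1. *The $L^{3/2}$-norm of $\omega$ on $B(x,\rho(x)/3)$ is at most $s$ for all $x$.*
2. *The $A^1_Z$ are pairwise disjoint, and $\frac12|x-z_Z|\le\rho(x)\le2|x-z_Z|$ on $A^1_Z$.*
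3. *The complement of $\bigcup A^4_Z$ is covered by at most $2E/s^{3/2}$ sets of the form $\{x:|x-p|\le Ct,\ \rho(x)\ge t/C\}$.*

*Proof.* Let $\ell(x)$ be the least radius for which $B(x,\ell(x))$ carries energy $s^{3/2}$. This function is positive, 1-Lipschitz and proper. Select such balls one after another, each of least radius among those whose interior is disjoint from the previous ones. At most $E/s^{3/2}$ balls are selected.

Let $P$ consist of their centres and one boundary point of each. Let $\rho(x)$ be the distance from $x$ to the second nearest point of $P$. The ball $B(x,\ell(x))$ meets a selected ball of radius at most $\ell(x)$. So $\rho\le3\ell$, which gives (1).

For $Z\subset P$ with at least two points, let $d_Z$ be its diameter, $D_Z$ its distance to $P\setminus Z$ (infinite for $Z=P$), and $z_Z$ one of its points. The necks are the $Z$ with $A^4_Z\ne\emptyset$. On $A^1_Z$ the estimate for $\rho$ is immediate, and $Z=P\cap B(x,2\rho(x))$. So $x$ determines $Z$, which gives (2).

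For (3), order $P$ as $p_1,p_2,\dots$, where each $p_l$ is as far as possible from its predecessors. Call that distance $t_l$, with $t_1=\infty$. For every $\tau$, the points with $t_l>\tau$ are $\tau$-dense in $P$.

Let $x\notin\bigcup A^4_Z$, and put $t=\rho(x)$ and $\kappa=10^9$. The set $Z=P\cap B(x,\kappa t)$ has diameter at least $t/\kappa$, since otherwise $x\in A^4_Z$. With $\tau=t/(3\kappa)$, two of its points are therefore $\tau$-close to distinct points $p_i,p_l$, where $i<l$ and $t_l>\tau$. Then $t/(3\kappa)<t_l\le3\kappa t$ and $|x-p_l|\le2\kappa t$. So $x$ lies in the set of (3) associated with $(p_l,t_l)$. ∎

We write $A^i=\bigcup_Z A^i_Z$.

**Lemma 3.2.** *There are a triangulation of $\mathbb R^3$, a compactly supported primitive $\alpha$ of $\omega$, and for each vertex $v$ a ball $B_v$ containing its star, with the following properties.*

1. *The tetrahedra have uniformly bounded shapes. Their diameters and those of the $B_v$ are comparable to $\rho$ and at most $\rho/20$. Also $\|\omega\|_{L^{3/2}(B_v)}\le s$.*
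2. *On $B_v$ we have $\alpha=\alpha_v+d\varphi_v$, with $\|\alpha_v\|_{L^3(B_v)}\le Cs$ and $\varphi_v(v)=0$. If $B_v$ meets $A^2$, then $\varphi_v=0$. Moreover $\int_{A^4}|\alpha||\omega|\le C\sqrt s\,E$.*
3. *Every face $F$ has $\mathrm{Flux}(F)\le Cs$. For every edge $e=[u,v]$, with $g=\varphi_u-\varphi_v$,*
$$\int_e|\alpha_v|\le Cs,\qquad \|g-g(v)\|_{L^3(B_u\cap B_v)}\le Cs\rho(v).$$

*Proof.* Tile $\mathbb R^3$ by the maximal dyadic cubes $Q$ of side at most $10^{-4}\min_Q\rho$. Adjacent cubes have comparable sizes, so the barycentric subdivision of the resulting cell complex has finitely many shapes up to similarity. Put $B_v=B(v,\rho(v)/100)$. This gives (1), which persists if each vertex moves by at most $c\rho(v)$ for a small universal $c$.

On a ball, or on a spherical shell with fixed ratio of radii, an exact 2-form has a primitive whose $L^3$-norm is at most $C$ times the $L^{3/2}$-norm of the form. This is the Sobolev–Poincaré inequality, and it is scale invariant.

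Apply it on the shells $\{2^i<|x-z_Z|<2^{i+2}\}$ contained in $A^1_Z$. Consecutive primitives differ by the differential of a function of mean zero, which the Poincaré inequality controls. We glue them by cutting off these functions. The necks are disjoint and simply connected, so the result agrees on a wide neighbourhood of $A^2$ with a global primitive $\alpha$. It vanishes far away.

On each dyadic shell in that neighbourhood, $\|\alpha\|_{L^3}\le Cb$, where $b\le Cs$ is the $L^{3/2}$-norm of $\omega$ on a bounded enlargement of the shell. Summing over the shells gives
$$\int_{A^4}|\alpha||\omega|\le C\sum b^2\le C\sqrt s\sum b^{3/2}\le C\sqrt s\,E.$$
Take $\alpha_v=\alpha$ if $B_v$ meets $A^2$, and a Sobolev–Poincaré primitive otherwise. This gives (2), with the additive constants in the $\varphi_v$ to be fixed at the end.

Now move the vertices independently and uniformly within distance $c\rho(v)$, keeping the balls $B_v$ fixed. A point of a simplex with given barycentric coordinates has probability density at most $C\rho^{-3}$. Let $\bar g$ be the mean of $g$ on $B_u\cap B_v$. Then $\mathrm{Flux}(F)$, $\int_e|\alpha_v|$ and $|g(v)-\bar g|$ have expectations at most
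$$C\rho^{-1}\int_{B_v}|\omega|,\qquad C\rho^{-2}\int_{B_v}|\alpha_v|,\qquad C\rho^{-3}\int_{B_u\cap B_v}|g-\bar g|$$
respectively. By the Hölder and Poincaré inequalities, each is at most $Cs$.

By Markov's inequality, each quantity exceeds a large multiple of $s$ with small probability. Each such event is independent of all but boundedly many others, and only finitely many can occur. By the Lovász local lemma, some choice of vertices avoids them all. Together with the Poincaré inequality for $g-\bar g$, this gives (3). ∎

Call a tetrahedron *active* if it is not contained in $A^4$. The faces and edges of active tetrahedra are also called active. By Lemma 3.1(3), the number $N$ of active tetrahedra satisfies
$$N\le CE/s^{3/2}.\tag{2}$$

Let $a(e)=\int_e\alpha$. Fix $\sigma=C_0s$, with $C_0\ge2$ universal and so large that $\mathrm{Flux}(F)\le\sigma/3$ for all faces and $|a(e)|\le\sigma/3$ for all edges meeting $A^2$. For $j\ge1$, let $k_j$ be an integer 1-cochain nearest to $a/(j\sigma)$. It vanishes on the edges meeting $A^2$. On every face $|dk_j|\le\frac32+\frac13$, so $dk_j\in\{-1,0,1\}$.

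We define a framed link $\Lambda_j$ dual to $dk_j$. It crosses each face with $dk_j\ne0$ once, at the barycentre, with the sign $dk_j$. In each tetrahedron it is a framed trivial tangle with at most two arcs. After ordering the vertices, we take these tangles from a fixed finite list of models that match along the faces. The link $\Lambda_j$ avoids $A^3$ and has at most $2N$ components.

**Lemma 3.3.** $\ |\mathrm{Hel}(X)-j^2\sigma^2w(\Lambda_j)|\le Cj^2\sqrt s\,E$.

*Proof.* Let $\eta$ be a Thom form of $\Lambda_j$ adapted to the framing, supported in a tube of radius comparable to $\rho$ that avoids the edges. Because there are finitely many models, we can take $|\eta|\le C\rho^{-2}$. The helicity of $\eta$ is $w(\Lambda_j)$, and $\int_F\eta=dk_j(F)$. So $\eta$ has a primitive $\beta$ with $\int_e\beta=k_j(e)$ for all edges.

On $B_v$ write $\beta=\beta_v+d\psi_v$, with $|\beta_v|\le C/\rho$ and $\psi_v(v)=0$. Take $\beta_v=0$ if $\eta$ vanishes on $B_v$. Put
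$$\vartheta=\alpha-j\sigma\beta,\qquad\vartheta_v=\alpha_v-j\sigma\beta_v,\qquad f_v=\varphi_v-j\sigma\psi_v .$$
For an edge $e$ from $u$ to $v$,
$$(f_u-f_v)(v)=a(e)-j\sigma k_j(e)-\int_e\vartheta_u=O(js).$$
With Lemma 3.2(3) this gives $\|f_u-f_v\|_{L^3(B_u\cap B_v)}\le Cjs\rho(v)$.

Let $\lambda_v$ be the barycentric coordinates, and set $\gamma=\vartheta-d(\sum\lambda_vf_v)$. On a tetrahedron with a vertex $u$,
$$\gamma=\sum_v\lambda_v\vartheta_v-\sum_v(f_v-f_u)\,d\lambda_v .$$
So the $L^3$-norm of $\gamma$ on each tetrahedron is at most $Cjs$. On an inactive tetrahedron the differences $f_v-f_u$ vanish, $\gamma=\alpha$ and $\eta=0$. By Stokes' formula,
$$\mathrm{Hel}(X)-j^2\sigma^2w(\Lambda_j)=\int\vartheta\wedge(\omega+j\sigma\eta)=\int\gamma\wedge(\omega+j\sigma\eta).$$
The active tetrahedra contribute at most $Cj^2s^2N$, and the others at most $C\sqrt sE$. We conclude by (2). ∎

**Lemma 3.4.** *Let $1\le r\le b$ and $j\geq 1$. Let $L$ be a link transverse to the triangulation, meeting each tetrahedron in a tangle of trunk at most $b$. Suppose that an integer cochain $c$ on the active edges satisfies $|c-rk_j|\le b$, and $dc(F)=L\cdot F$ on active faces. Then at most $CbN$ band moves turn $L$ into the split union of $\Lambda_j^{(r)}$ and a link $J$ of trunk at most $Cb$.*

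*Proof.* We modify $L$ in three steps.

First, around each active edge $e$, add $|rk_j(e)-c(e)|$ tiny circles, oriented according to the sign. Each is a split unknot and costs one band move. Every active face $F$ now has algebraic intersection number $r\,dk_j(F)$ with the link, and at most $Cb$ intersection points.

Second, in each active face, cancel points of opposite signs in pairs, by band moves along arcs in the face. Slide the remaining points onto those of $\Lambda_j^{(r)}$. These two steps only add small arcs, caps and braids in collars of the boundaries of the tetrahedra. So all the tangles still have trunk at most $Cb$.

Third, in each active tetrahedron $R$, shrink the tangle into a smaller ball, leaving radial strands in a collar. The tangle $\Lambda_j^{(r)}\cap R$ is trivial, so its at most $2r$ arcs are parallel to disjoint arcs on a sphere in this collar. Perform band moves along those arcs. Outside the sphere we obtain $\Lambda_j^{(r)}\cap R$. Inside we obtain a split link $J_R$, which is the previous tangle closed by a trivial tangle. Thus $\mathrm{Tk}(J_R)\le Cb$.

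What remains in the inactive tetrahedra is a closed link $J_Z$ in each $A^4_Z$. Since $\Lambda_j^{(r)}$ avoids $A^3$, round spheres split $J_Z$ from the rest, once the $J_R$ have been shrunk.

To bound the trunk of $J_Z$, shrink each of its tangles into a tiny ball at the barycentre of its tetrahedron. Let the strands run in bundles along the edges of the dual graph. Sweep by spheres centred at $z_Z$. By Lemma 3.1(2), each sphere meets boundedly many tetrahedra, hence at most $Cb$ strands. We pass the tiny balls one at a time, by pushing a thin finger to the centre of the ball and inflating it through the sweepout of the tangle. This adds at most $Cb$ points. So $\mathrm{Tk}(J_Z)\le Cb$.

Let $J$ be the split union of the $J_R$ and the $J_Z$. Stacking them gives $\mathrm{Tk}(J)\le Cb$. ∎

*Proof of Theorem 1.* Write $\Upsilon=\Upsilon_{\widehat{\Lambda_1}}$. We estimate a second difference of this function in two ways.

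**From the trunk.** Apply Lemma 2.1 in a ball containing the support of $\omega$. Use the function $h$, the faces of all tetrahedra that are active or meet this ball, and the polynomials given by Lemma 2.3 for those tetrahedra. Each face is a convex piece of a level of an affine function, so both its geometric and algebraic intersection numbers are controlled. Put $r=\lfloor n\sigma\rfloor$. For $\epsilon$ small and $n$ large we obtain a knot $K$ with $\mathrm{Tk}(K)\le r$, whose tangles all have trunk at most $Cr$.

The cochain $F\mapsto K\cdot F$ is the coboundary of an integer cochain. On the finite complex of active simplices it equals $n\,da+O(\epsilon n)$. So it has a real primitive $na+O(\epsilon n)$ there. Real cocycles are within bounded distance of integer cocycles, so it has an integer primitive $c=na+O(\epsilon n)+O(1)$. These error constants depend on the triangulation, but not on $\epsilon$ or $n$. For $\epsilon$ small and $n$ large we get $|c-rk_1|\le r$.

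By Lemma 3.4, at most $CrN$ band moves turn $K$ into the split union of $\Lambda_1^{(r)}$ and a link $J$ of trunk at most $Mr$. Here $M\ge2$ is a universal integer. Choose $\widehat J$ as in Lemma 1.2(1). By parts (2) and (3) of that lemma,
$$\Upsilon(t)=\Upsilon_K(t/r)-\Upsilon_{\widehat J}(t/r)+\tfrac12(r-1)w(\Lambda_1)\,t+O(N).$$
By Proposition 1.1, the three main terms on the right are linear on $[0,2/M]$. Therefore
$$2\Upsilon(1/M)-\Upsilon(2/M)=O(N).\tag{3}$$

**From the helicity.** Let $j\in\{M,2M\}$. Since $|k_1-jk_j|\le j$, Lemma 3.4 applies with $L=\Lambda_1$, $c=k_1$, $r=j$ and $b=4j$. This time the links $J_Z$ are empty. The data near an active tetrahedron take finitely many values, and we make the choices in the proof depend only on these data. The links $J_R$ then belong to a finite list depending only on $j$, so $\Upsilon_{\widehat J}=O(N)$.

Now use Lemma 1.2, with $t=2$ in part (3), where the invariant of any knot vanishes. Together with Lemma 3.3 and (2), this gives
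$$\Upsilon(2/j)=-(j-1)\,w(\Lambda_j)+O(N)=-\frac{j-1}{j^2}\,\frac{\mathrm{Hel}(X)}{\sigma^2}+O(E/s^{3/2}).$$
Combining the cases $j=2M$ and $j=M$,
$$2\Upsilon(1/M)-\Upsilon(2/M)=-\frac{\mathrm{Hel}(X)}{2M^2\sigma^2}+O(E/s^{3/2}).\tag{4}$$
Equations (2), (3) and (4) give $|\mathrm{Hel}(X)|\le C\sqrt s\,E$. Letting $s$ decrease to $\mathrm{Tks}(X)$ proves the inequality.

**Optimality.** Take a planar square of large integer side $k$, with rounded corners. Let $\omega$ be a Thom form on its tube of radius $1$, for a framing with $k$ evenly spaced twists. Then $|\omega|\le C$, $E\le Ck$ and $\mathrm{Hel}=k$. Each plane orthogonal to a fixed diagonal meets the tube in bounded area, so $\mathrm{Tks}\le C$. An inequality with exponent $a>1/2$ would give $k\le Ck^{2(2-a)/3}$ for all $k$, which is false. Finally, shrinking $\omega$ by homotheties preserves $\mathrm{Hel}$ and $\mathrm{Tks}$, while its $L^p$-norm tends to $0$ for $p<3/2$. ∎

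## 4. Trunkenness of ergodic vector fields

We construct fields through their closed 2-forms. The return map will be the von Neumann–Kakutani odometer, realized by a period-doubling sequence of tubes. The forms are made smooth by letting them vanish along the discontinuities. We use coordinates $(x,y,\theta)$, with $\theta$ vertical.

**Lemma 4.1.** *Let $Q$ be a rectangle, $Q^+$ a neighbourhood of $Q$, $I$ an interval, and $k\in\mathbb Z$. The form $dx\wedge dy$ can be changed inside $Q^+\times I$ into a smooth closed form with the following properties.*

1. *It is positive on horizontal planes outside $\partial Q\times I$. The vertical planes through the sides of $Q$ are invariant.*
2. *Orbits outside $Q\times I$ are only moved by an isotopy fixing their ends. Orbits inside undergo $k$ right-handed half-turns about the centre of $Q$.*
3. *The helicity of any ambient field changes by $c_0\,k\,\mathrm{Area}(Q)^2$, where $c_0\ne0$ is universal.*

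*Proof.* After an affine change and a scaling, $Q=[-\frac\pi2,\frac\pi2]^2$. Put $\chi(x)=\sqrt\pi\int_0^{\tan x}e^{-\xi^2}d\xi$ for $|x|<\pi/2$. Extend $\chi$ to a smooth homeomorphism of $\mathbb R$ that is the identity outside a slightly larger interval and has $\chi'>0$ except at $\pm\pi/2$.

Let $I'$ be a closed interval interior to $I$. Take a cutoff $b(y,\theta)$ that equals $1$ exactly on $[-\frac\pi2,\frac\pi2]\times I'$ and is supported nearby. Compose the map $x\mapsto(1-b)x+b\chi(x)$ with the analogous map for $y$. The result $\Psi$ is a smooth homeomorphism supported in $Q^+\times I$. It preserves $\theta$ and the four vertical planes, and it is a local diffeomorphism outside $\partial Q\times I'$.

On $Q$ put $\xi=\tan x$, $\zeta=\tan y$ and $G=e^{-\xi^2-\zeta^2}$. Extended by zero, $G$ is smooth. For a function $c$ supported in $I'$, consider
$$\Psi^*(dx\wedge dy)+d\big(c(\theta)\,G\,d\theta\big).$$
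On $Q\times I'$ the first term is $\pi G\,d\xi\wedge d\zeta$. So the orbits rotate rigidly in the $(\xi,\zeta)$-plane, by an angle proportional to $\int c$. We choose this angle to be $k\pi$, which gives (1) and (2).

Pulling back by the degree-one map $\Psi$ preserves helicity. The second term changes it by $2\pi\int c\,d\theta\iint G^2d\xi\,d\zeta$. Rescaling gives (3). ∎

Let $R_0$ be a rectangle of area $1$ with side ratio $\sqrt2$. Let $S$ be a similarity of angle $\pi/2$ that maps $R_0$ onto one of its halves. Its fixed point is interior to $R_0$, and we take it as the origin. Repeated halving cuts $R_0$ into a grid of $2^n$ *tiles of level $n$*, one of which is $R_n=S^n(R_0)$.

Start with $dx\wedge dy$ on $R_0\times\mathbb R/2\pi\mathbb Z$. For every $n\ge0$, apply Lemma 4.1 to $R_n$ and the interval $2^{-n/2}[-1.2,-1]$, with an odd number $m_n$ of half-turns. These intervals are disjoint. We use thin neighbourhoods $R_n^+$, and rescaled copies of the same model. We always take $m_n=-3$ for large $n$. Call the resulting form $\omega$.

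Two further steps give a smooth form on $\mathbb S^3$.

- Identify the interior of $R_0$ with $\mathbb R^2$, using the error function in each coordinate. Identify $\mathbb R^2\times\mathbb S^1$ with $\mathbb S^3\setminus\{z_2=0\}$ through $(z_1/|z_2|,\arg z_2)$. The sides of $R_0\times\mathbb S^1$ are invariant, so the coefficients of $\omega$ decay rapidly with all their derivatives. Thus $\omega$ extends smoothly by zero over the missing circle.
- Near the origin, self-similarity gives $|\nabla^l\omega(p)|\le C_l|p|^{-l}$. Let $\Theta$ be a radial homeomorphism supported in a small ball, equal to $p\mapsto e^{-1/|p|}p/|p|$ near $0$, and a diffeomorphism away from $0$. Then $\Theta^*\omega$ is smooth and closed.

Define $X$ by $\iota_X\mu=\Theta^*\omega$.

*The field $X$ is ergodic.* Let $\tau_n$ be the half-turn of $R_n$, extended by the identity, and let $f_n=\tau_{n-1}\cdots\tau_0$. We ignore the boundaries of tiles. Suppose that $f_n$ permutes the tiles of level $n$ cyclically and that $f_n^{2^n}=\mathrm{id}$. Then $f_{n+1}^{2^n}$ is the half-turn on each of these tiles, so the same two properties hold at level $n+1$. By induction they hold for all $n$.

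The return map to $\{\theta=\pi\}$ is almost everywhere $\lim f_n$. It permutes the tiles of each level cyclically. An invariant set thus has the same density in all tiles, so it is null or conull. Almost every orbit crosses this section, so $X$ is ergodic.

The open tiles of level $n$ trace out an invariant open solid torus $T_n$ of full measure, with meridional flux $2^{-n}$. Let $\gamma_n$ be its core. Fix $n_0\ge2$ such that $R_{n_0}$ is interior to $R_0$, and take $\Theta$ supported in $T_{n_0}$.

**Lemma 4.2.** *For $n\ge n_0$ we have $\mathrm{Tks}(X)\le2^{-n}\mathrm{Tk}(\gamma_n)$.*

*Proof.* We first work with $\omega$. Let $B=R_n\times[-1.3\cdot2^{-n/2},1]$. Define a circle fibration $q:T_n\to\mathrm{int}\,R_n$ to be the vertical projection in $B$, and to be constant along orbits outside $B$. Then $\omega=q^*(dx\wedge dy)$ on $T_n\setminus B$, and $\gamma_n$ is the central fibre.

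The box $B$ meets $\gamma_n$ in a single unknotted arc. So there is a height function $h$ that realizes $\mathrm{Tk}(\gamma_n)$, has distinct critical values on $\gamma_n$, and has horizontal levels in $B$. The fibres over a small central disc $D$ meet each level in at most $\mathrm{Tk}(\gamma_n)$ points.

Let $\delta>0$. By Moser's lemma there is a compactly supported diffeomorphism of $\mathrm{int}\,R_n$ whose Jacobian is at most $1$ on the $\delta$-collar of the boundary, and at most $\delta$ outside $D$ and that collar. Lift it through $q$, preserving $\theta$, to a diffeomorphism $\psi$ of $\mathbb S^3$. Then $\psi$ preserves each horizontal slice of $B$. The flux through such a slice is $2^{-n}$ for both $\omega$ and $q^*(dx\wedge dy)$.

Counting intersections with the fibres, the flux of $\psi^*\omega$ through $h^{-1}(t)$ is therefore at most
$$2^{-n}\mathrm{Tk}(\gamma_n)+O(\delta)+\mathrm{Flux}\big(h^{-1}(t)\cap W_\delta\big),$$
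where the $W_\delta$ are neighbourhoods shrinking to $W=\mathbb S^3\setminus T_n$. The set $W$ is invariant and has zero volume, so $h^{-1}(t)\cap W$ has zero flux. By Dini's theorem, applied with continuous cutoffs, the last term tends to $0$ uniformly in $t$.

Finally, compose $h\circ\psi^{-1}$ with a radial diffeomorphism that equals $\Theta$ outside a tiny ball. Inside that ball the levels are surfaces of revolution with monotone polar profiles. Their areas, and hence their fluxes for $X$, are uniformly small. ∎

*Proof of Theorem 2.* By Theorem 1, no pair outside the stated set occurs. It remains to realize all the others.

Frame $\gamma_n$ by the closed orbits of the flow that contains only the first $n$ modifications. Suppose that $\gamma_n$ is unknotted with framing $w_n$. Then $\gamma_{n+1}$ is the torus knot $T(2,2w_n+m_n)$, with framing $2(2w_n+m_n)$.

Choose $m_0=1-2w_0$ and $m_n=-3$ for $n\ge1$. Then each $\gamma_n$ with $n\ge1$ is the unknot $T(2,1)$, with framing $2$. Lemma 4.2 gives $\mathrm{Tks}(X)=0$, and Theorem 1 gives $\mathrm{Hel}(X)=0$. This realizes $(0,0)$.

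Now change $m_{n_0-1}$ to $-1$, so that $\gamma_{n_0}$ is a trefoil. Lemma 4.2 and Corollary 2.2, applied to $T_{n_0}$ and $\beta=\Theta^*d\theta/(2^{n_0+1}\pi)$, give
$$\mathrm{Tks}(X)=4\cdot2^{-n_0}.$$
Apply Lemma 4.1 once more inside $R_{n_0}\times(\frac12,1)$, with an even $k$ and a small rectangle of area $\lambda$. The return map is unchanged almost everywhere, so the field stays ergodic. Both estimates of the trunkenness still apply. The helicity changes by $c_0k\lambda^2$, which takes every real value. Multiplying the field by $t>0$ multiplies $\mathrm{Tks}$ by $t$ and $\mathrm{Hel}$ by $t^2$. We thus obtain all of $\mathbb R\times(0,\infty)$. ∎

**Remark 4.3.** As an infimum of continuous functions, $\mathrm{Tks}$ is upper semicontinuous in the $C^0$-topology. Contrary to the continuity statement in [DR], it is not continuous, even in the $C^\infty$-topology.

Take a tube $D\times\mathbb S^1$ around a trefoil, with product volume and coordinates $(r,\varphi,\theta)$. Let $Y=g(r)\partial_\varphi$, where $g\ge0$ is a nonzero bump function supported in an annulus. Let $u$ be compactly supported in $D$ and equal to $\sin\varphi$ on that annulus. The volume-preserving shear $\theta\mapsto\theta+u/\epsilon$ sends $\epsilon Y$ to
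$$X_\epsilon=g(r)\cos\varphi\,\partial_\theta+\epsilon Y.$$
Hence $\mathrm{Tks}(X_\epsilon)=\epsilon\,\mathrm{Tks}(Y)\to0$. But Corollary 2.2, applied to the half-tube $\{\cos\varphi>0\}$, gives $\mathrm{Tks}(X_0)>0$.
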